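\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Scattering by curvatures and a single multipole]{Scattering by
curvatures, radiationless sources and a single multipole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bl{\aa}sten and Liu that a source
must radiate if its intensity is not small at a high-curvature point of its
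boundary. The equation is tested against one harmonic multipole, which
depends only on the dimension, and the leading term is evaluated by the mean
value property.

The argument also improves the theorem. At an admissible $K$-curvature point,
the intensity of a radiationless source of class $C^\alpha$ is
$\mathcal O(K^{-\alpha})$, and this rate is optimal. Corresponding bounds
follow for non-scattering waves and transmission eigenfunctions.
\end{abstract}

\maketitle

\section{Introduction}

A time-harmonic source may produce no wave at all far from its support, and an
inhomogeneous medium may let an incident wave pass undisturbed. Such objects
are invisible to far-field measurements, so one would like to know which
shapes they can have. This article is about the obstruction to invisibility
that comes from a smooth but strongly curved piece of the boundary.

The obstruction that comes from singular boundary points has been studied
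extensively. Bl{\aa}sten, P\"aiv\"arinta and Sylvester \cite{BPS} showed that
a right-angled corner of a medium scatters every incident wave, and
Bl{\aa}sten \cite{B} showed that a radiationless source vanishes at corners
and edges. Both works use complex geometrical optics solutions. Cakoni and
Vogelius \cite{CV} and Salo and Shahgholian \cite{SS} treated much more
general singularities through the regularity theory of free boundaries. A
recent survey is \cite{CVsurvey}.

Bl{\aa}sten and Liu \cite{BL} found a quantitative counterpart for smooth
shapes. Suppose that, at the scale $1/K$, the boundary near a point $p$ is a
paraboloid $x_n=K\abs{x'}^2$ up to a relative error of order $K^{-\mu}$. Their
main result, \cite[Theorem~3.6]{BL}, says that the intensity at $p$ of a
radiationless source of class $C^\alpha$ is at most of order
$(\ln K)^{(n+3)/2}K^{-\min(\alpha,\mu)/2}$. They apply Green's formula on a
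small cap with a harmonic exponential depending on a large parameter. This
leaves four error terms, which are handled by a series of integral estimates
over paraboloids and a $C^{1,\beta}$ estimate for the wave. The terms are then
balanced by taking the parameter of order $K\ln K$. The later extension to
elastic waves by Diao, Fei and Liu \cite{DFL} also relies on complex
geometrical optics solutions and regularity estimates, and we know of no proof
along other lines.

We replace the family of exponentials by one fixed function, a multipole
placed just outside the source. Since it decays at infinity, we can integrate
over the whole space. There are then no boundary terms, no Schauder estimates
and no parameter to balance against $K$. The reason that a multipole works is
geometric. After magnification by $K$ the boundary is known in the unit ball,
where it is close to $y_n=\abs{y'}^2$. As far as harmonic functions can tell,
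the mass of this paraboloid lies on its axis, starting from the focus. We put
the pole at distance $1/2$ from the focus and at distance $3/4$ from the
exterior of the unit ball. A multipole of high enough order then responds more
strongly to the paraboloid than to everything outside the ball. The resulting
bound is of order $K^{-\alpha}$, which cannot be improved.

Several ingredients have a history. Freezing the intensity at $p$ and
comparing the domain with a paraboloid are steps of \cite{BL}, and the end of
our argument is modelled on the proof for small sources in
\cite[Theorem~2.1]{BL}, where the test function is a constant. Probing with
solutions that are singular just outside a domain goes back to Isakov \cite{I}
and, for singularities of high order, Alessandrini \cite{A}. Quadrature
identities that move the mass of a quadric to its focal set are classical; see
\cite{Sh,Sy,G}. We claim no novelty for the one used here, and we prove it in
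a few lines. Our contribution is to combine it with a multipole.

Section~\ref{sec:source} contains the theorem, its proof and the example
showing optimality. Section~\ref{sec:medium} records the consequences for
media and transmission eigenfunctions. No result of \cite{BL} is used in the
proofs, and its statements are numbered as in the arXiv version.

\section{Radiation from a point of high curvature}\label{sec:source}

\subsection{Waves generated by a source}

Let $n\geq2$ and $k>0$, let $\Omega\subset\R^n$ be a bounded domain, and let
$\varphi\in L^\infty(\Omega)$. The source $\chi_\Omega\varphi$ generates the
unique solution $u\in H^2_{loc}(\R^n)$ of
\begin{equation}\label{eq:source}
  (\Delta+k^2)u=\chi_\Omega\varphi,\qquad
  \lim_{\abs{x}\to\infty}\abs{x}^{\frac{n-1}{2}}
  \big(\partial_{\abs{x}}-ik\big)u=0 .
\end{equation}
It is called \emph{radiationless} if the far-field pattern $u_\infty$ of $u$
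vanishes identically. We need two textbook facts about \eqref{eq:source}; see
for example \cite{CK}.
\begin{enumerate}
\item[(F1)] We have $u=G*(\chi_\Omega\varphi)$, where $G$ is the outgoing
fundamental solution of $\Delta+k^2$. Both $G$ and $\nabla G$ are locally
integrable, so $u\in C^1(\R^n)$.
\item[(F2)] (Rellich's lemma and analyticity.) If $u_\infty\equiv0$, then
$u=0$ in the unbounded component of $\R^n\setminus\overline\Omega$.
\end{enumerate}
We write $x=(x',x_n)\in\R^{n-1}\times\R$ and $e_n=(0,\dots,0,1)$, and we set
\[
  \norm{\varphi}_{C^\alpha(\overline\Omega)}=\sup_\Omega\abs{\varphi}
  +\sup_{x,y\in\Omega,\ x\neq y}
  \frac{\abs{\varphi(x)-\varphi(y)}}{\abs{x-y}^\alpha}.
\]

\subsection{The geometric assumptions}

The following two notions are those of \cite[Definitions~3.1 and~3.4]{BL}.

\begin{definition}\label{def:adm}
Let $K,L,\mu>0$ and $M\geq1$. A point $p\in\partial\Omega$ is an
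\emph{admissible $K$-curvature point with parameters $L,M,\mu$} if, after a
rigid motion taking $p$ to the origin, the following hold in the cylinder
$Z=\{\abs{x'}<\sqrt M/K,\ \abs{x_n}<1/K\}$.
\begin{enumerate}
\item We have $\Omega\cap Z=\{x\in Z\mid x_n>\omega(x')\}$ for a
$C^3$-function $\omega\geq0$ with
$\omega(x')=K\abs{x'}^2+\mathcal O(\abs{x'}^3)$.
\item There are $K_\pm$ with $K/M\leq K_-\leq K\leq K_+\leq MK$ and
$K_+-K_-\leq LK^{1-\mu}$ such that
$K_-\abs{x'}^2\leq\omega(x')\leq K_+\abs{x'}^2$ for $\abs{x'}<\sqrt M/K$.
\item The top face $\overline{\Omega\cap Z}\cap\{x_n=1/K\}$ is a Lipschitz
domain.
\end{enumerate}
\end{definition}

All that we use is that $\Omega\cap Z$ lies above the graph of a continuous
$\omega\geq0$, as in (1), and that
\begin{equation}\label{eq:omega}
  \big\lvert\omega(x')-K\abs{x'}^2\big\rvert\leq LK^{1-\mu}\abs{x'}^2,
  \qquad \abs{x'}<1/K,
\end{equation}
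which follows from (2).

\begin{definition}
A point $p$ is \emph{connected to infinity through} an open set $U$ if there
is a continuous path $\gamma:(0,\infty)\to U$ with $\gamma(t)\to p$ as $t\to0$
and $\abs{\gamma(t)}\to\infty$ as $t\to\infty$.
\end{definition}

\subsection{Radiationless sources nearly vanish at admissible points}

\begin{theorem}\label{thm:main}
Let $n\geq2$, $0<\alpha\leq1$ and $k,D,L,\mu>0$. There is a constant
$C=C(\alpha,\mu,n,D,L,k)>0$ for which the following holds. Let
$\Omega\subset\R^n$ be a bounded domain of diameter at most $D$, and let
$p\in\partial\Omega$ be an admissible $K$-curvature point with parameters
$L,M,\mu$ that is connected to infinity through
$\R^n\setminus\overline\Omega$. If $\varphi\in C^\alpha(\overline\Omega)$ and
the source $\chi_\Omega\varphi$ is radiationless at wavenumber $k$, then
\begin{equation}\label{eq:main}
  \abs{\varphi(p)}\leq C K^{-\alpha}
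  \norm{\varphi}_{C^\alpha(\overline\Omega)}.
\end{equation}
\end{theorem}

The theorem of Bl{\aa}sten and Liu is an immediate consequence.

\begin{corollary}[{\cite[Theorem~3.6]{BL}}]\label{cor:BL}
Let $\Omega$ and $p$ be as in Theorem~\ref{thm:main} with $K\geq e$, let
$\varphi\in C^\alpha(\overline\Omega)$, and put $\mathcal E=2C$. If
\[
  \frac{\abs{\varphi(p)}}
       {\max\big(1,\norm{\varphi}_{C^\alpha(\overline\Omega)}\big)}
  \geq\mathcal E\,(\ln K)^{(n+3)/2}K^{-\min(\alpha,\mu)/2},
\]
then $\chi_\Omega\varphi$ has a non-zero far-field pattern at wavenumber $k$.
\end{corollary}

\begin{proof}
For $K\geq e$ the right-hand side is at least $2CK^{-\alpha}$, so
\eqref{eq:main} fails.
\end{proof}

Two lemmas prepare the proof of Theorem~\ref{thm:main}. They involve only the
model paraboloid
\[
  P=\{y\in\R^n\mid y_n>\abs{y'}^2\},
\]
whose focus is $\frac14e_n$. The first is a mean value property for $P$.

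\begin{lemma}\label{lem:mean}
There is $c_n>0$ such that every integrable harmonic function $v$ on $P$
satisfies
\[
  \int_Pv\,dy=c_n\int_0^\infty s^{\frac{n-1}{2}}\,
  v\big((s+\tfrac14)e_n\big)\,ds.
\]
\end{lemma}

\begin{proof}
For $s\in\R$ put $a_s=(s+\frac14)e_n$. Expanding the squares gives
\[
  s-\abs{y-a_s}^2=\big(y_n-\abs{y'}^2\big)-\big(s-y_n-\tfrac14\big)^2 .
\]
Hence $B(a_s,\sqrt s)\subset P$ for $s>0$. Let
$w_s(y)=(s-\abs{y-a_s}^2)^{-1/2}$ in this ball and $w_s=0$ outside it. Since
$\int_{-b}^b(b^2-t^2)^{-1/2}dt=\pi$ for every $b>0$, the same identity shows
that $\int_0^\infty w_s(y)\,ds=\pi\chi_P(y)$. Each $w_s$ is radial about
$a_s$, so Fubini's theorem and the mean value property on spheres yield
\[
  \pi\int_Pv\,dy=\int_0^\infty\!\!\int_P w_s v\,dy\,ds
  =\int_0^\infty v(a_s)\,s^{\frac{n-1}{2}}\,ds
  \int_{\abs{x}<1}\frac{dx}{\sqrt{1-\abs{x}^2}}. \qedhere
\]
\end{proof}

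The second lemma provides the test function. Its pole is $q=-\frac14e_n$.

\begin{lemma}\label{lem:pole}
There is a harmonic function $v$ on $\R^n\setminus\{q\}$, depending only on
$n$, such that $v(y)=\mathcal O(\abs{y}^{-n-2})$ at infinity and
\begin{equation}\label{eq:pole}
  \Big\lvert\int_Pv\,dy\Big\rvert\geq2+\int_{\abs{y}\geq1}\abs{v}\,dy.
\end{equation}
\end{lemma}

\begin{proof}
Write $z=\frac32(y-q)$, and for integers $m\geq4$ let
\[
  v_m(y)=\frac{(z_n+iz_1)^m}{\abs{z}^{2m+n-2}}.
\]
This is the Kelvin transform of the harmonic polynomial $(z_n+iz_1)^m$, so it
is harmonic for $y\neq q$. Clearly $\abs{v_m}\leq\abs{z}^{2-n-m}$, which gives
the decay. If $\abs{y}\geq1$ then $\abs{z}\geq9/8$, and therefore
$\int_{\abs{y}\geq1}\abs{v_m}\,dy\to0$ as $m\to\infty$ by dominated
convergence. On the other hand, Lemma~\ref{lem:mean} gives
\[
  \int_Pv_m\,dy=c_n\int_0^\infty s^{\frac{n-1}{2}}
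  \big(\tfrac34+\tfrac32s\big)^{2-n-m}\,ds\longrightarrow\infty,
\]
because the integrand is positive and tends to infinity for $0<s<1/6$. Take
$v=v_m$ for one sufficiently large $m=m(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the coordinates of Definition~\ref{def:adm}, so that $p=0$. Let $u$
solve \eqref{eq:source}, let $v$ be as in Lemma~\ref{lem:pole}, and write
$N=\norm{\varphi}_{C^\alpha(\overline\Omega)}$. The constants $C_j$ depend
only on $\alpha,\mu,n,D,L,k$.

\smallskip
\emph{Step 1: the wave vanishes near the pole.} The set
$Z\setminus\overline\Omega=\{x\in Z\mid x_n<\omega(x')\}$ is connected, and it
meets the path that joins $p$ to infinity. It therefore lies in the unbounded
component of $\R^n\setminus\overline\Omega$. So does $\{\abs{x}>D\}$. By (F2),
\begin{equation}\label{eq:zero}
  u=0\quad\text{in } Z\setminus\overline\Omega
  \text{ and in }\{\abs{x}>D\}.
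\end{equation}
In particular $u=0$ in the ball
$B_*=\{\abs{Kx-q}<\frac14\}\subset Z\setminus\overline\Omega$, and $u(0)=0$ by
continuity. By (F1), $\abs{\nabla u}\leq\norm{\nabla G}_{L^1(B(0,2D))}N$ for
$\abs{x}\leq D$. Hence $\abs{u(x)}\leq C_1N\abs{x}^\alpha$ on all of $\R^n$.
With $r=\chi_\Omega(\varphi-\varphi(0))-k^2u$, the equation becomes
\begin{equation}\label{eq:split}
  \Delta u=\varphi(0)\chi_\Omega+r,\qquad
  \abs{r(x)}\leq C_2N\abs{x}^\alpha,\qquad r=0\text{ in }B_*.
\end{equation}

\smallskip
\emph{Step 2: testing the equation.} The support of $u$ is compact and avoids
$B_*$, so $v(Kx)$ is harmonic in a neighbourhood of it. Thus
$\int\Delta u(x)\,v(Kx)\,dx=0$. Inserting \eqref{eq:split} and substituting
$y=Kx$, we obtain
\begin{equation}\label{eq:test}
  \abs{\varphi(0)}\,\Big\lvert\int_{K\Omega}v\,dy\Big\rvert
  \leq C_2NK^{-\alpha}\int_{\abs{y-q}\geq1/4}\abs{y}^\alpha\abs{v}\,dy
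  =C_3NK^{-\alpha},
\end{equation}
where the last integral converges by the decay of $v$.

\smallskip
\emph{Step 3: comparison with the paraboloid.} Inside the unit ball,
$K\Omega$ is the region above the graph of $K\omega(y'/K)$, and $P$ is the
region above the graph of $\abs{y'}^2$. By \eqref{eq:omega} these two
functions differ by at most $LK^{-\mu}$. Both graphs lie in $\{y_n\geq0\}$,
where $v$ is bounded. Outside the unit ball we use only
$\abs{\chi_{K\Omega}-\chi_P}\leq1$. Together with \eqref{eq:pole} this gives
\[
  \Big\lvert\int_{K\Omega}v\,dy\Big\rvert
  \geq\Big\lvert\int_Pv\,dy\Big\rvert-\int_{\abs{y}\geq1}\abs{v}\,dy
  -C_4K^{-\mu}\geq2-C_4K^{-\mu}.
\]
If $K\geq K_0:=C_4^{1/\mu}$, the right-hand side is at least $1$, and
\eqref{eq:test} gives \eqref{eq:main}. If $K<K_0$, then simply
$\abs{\varphi(0)}\leq N\leq K_0^\alpha K^{-\alpha}N$.
\end{proof}

\subsection{The rate is optimal}

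\begin{example}
Let $\rho(y)=y_n-\abs{y'}^2-\max(y_n-1,0)^4$. The set $\Omega_1=\{\rho>0\}$ is
bounded and convex, and it coincides with $P$ in $\{y_n\leq1\}$. For $K\geq1$
the origin is thus an admissible $K$-curvature point of
$\Omega=K^{-1}\Omega_1$, with any parameters, and it is connected to infinity.
The function
\[
  u(x)=K^{-2-\alpha}\max\big(\rho(Kx),0\big)^2
\]
is of class $C^{1,1}$ and has compact support. It solves \eqref{eq:source}
with
\[
  \varphi(x)=K^{-\alpha}\big(\Delta(\rho^2)+k^2K^{-2}\rho^2\big)(Kx),
\]
so this source is radiationless. Since $\rho\in C^3$, the norm
$\norm{\varphi}_{C^\alpha(\overline\Omega)}$ is bounded independently of $K$,
while $\varphi(0)=2K^{-\alpha}$. Hence the factor $K^{-\alpha}$ in
\eqref{eq:main} cannot be replaced by $o(K^{-\alpha})$.
\end{example}

\section{Non-scattering waves and transmission eigenfunctions}
\label{sec:medium}

As in \cite[Section~4]{BL}, a medium is treated by regarding the product of
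its contrast and the total wave as a source. Let
$V\in C^\alpha(\overline\Omega)$ be the contrast, and let $u^i$ be an entire
solution of $(\Delta+k^2)u^i=0$. A total wave is a solution
$u=u^i+u^s\in H^2_{loc}(\R^n)$ of $(\Delta+k^2(1+\chi_\Omega V))u=0$ with
$u^s$ outgoing. It belongs to $C^1(\R^n)$ by interior elliptic regularity.

\begin{corollary}
Let $\Omega$, $p$ and $C$ be as in Theorem~\ref{thm:main}. If
$u^s_\infty\equiv0$, then
\[
  \abs{V(p)u^i(p)}\leq CK^{-\alpha}\norm{Vu}_{C^\alpha(\overline\Omega)}.
\]
\end{corollary}

\begin{proof}
The wave $u^s$ solves \eqref{eq:source} with $\varphi=-k^2Vu$. Apply
Theorem~\ref{thm:main}, and recall from Step~1 of its proof that $u^s(p)=0$.
\end{proof}

A non-trivial pair $u,w\in L^2(\Omega)$ is a pair of \emph{transmission
eigenfunctions} if $(\Delta+k^2(1+V))u=0$ and $(\Delta+k^2)w=0$ in $\Omega$,
and $u-w\in H^2_0(\Omega)$.

\begin{corollary}\label{cor:ITP}
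Let $\Omega$, $p$ and $C$ be as in Theorem~\ref{thm:main}, except that $p$
need not be connected to infinity. If $u,w$ are transmission eigenfunctions
and $u\in C^\alpha(\overline\Omega)$, then
\[
  \abs{V(p)u(p)}\leq CK^{-\alpha}\norm{Vu}_{C^\alpha(\overline\Omega)}.
\]
\end{corollary}

\begin{proof}
The extension of $u-w$ by zero solves \eqref{eq:source} with
$\varphi=-k^2Vu$, and it satisfies \eqref{eq:zero} by construction. The path
to infinity was needed only for \eqref{eq:zero}, so the proof of
Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}
Like \cite[Theorem~3.6]{BL}, our estimates involve the H\"older norm over all
of $\overline\Omega$. Proposition~3.18 and Theorem~4.8 of \cite{BL} are stated
with H\"older continuity on $\overline{\Omega\cap Z}$ only. We make no claim
about those variants.
\end{remark}

\end{document}
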